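\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Shat}{\check{\mathcal{S}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathrm{JH}^{\infty}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rbar}{\overline{r}}
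\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Ramified tori and finite length]{On ramified tori and finite length in the $p$-adic Jacquet--Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu and Wang: certain Banach space representations of the quaternion units over $\Q_p$, obtained from Scholze's functor, have infinite dimension and finite length. The length is bounded by restricting to finitely many ramified tori.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p\ge5$ and a sufficiently large finite extension $E/\Q_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Put $G=\GL_2(\Q_p)$, and write $D$ for the quaternion division algebra over $\Q_p$. From the Lubin--Tate tower, Scholze \cite{Scholze} obtains functors $\cS^i$ which take smooth representations of $G$ on torsion $\cO$-modules to smooth representations of $D^\times$. Pa\v{s}k\={u}nas \cite{Pas22} derives from them functors $\Shat^i$ on admissible unitary Banach space representations. If $\Pi(\rho)$ is the representation of $G$ attached to a two-dimensional representation $\rho$ of $G_{\Q_p}$ by the $p$-adic local Langlands correspondence, then $\Shat^1(\Pi(\rho))$ is the natural candidate for its Jacquet--Langlands transfer.

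This transfer was expected to have finite length, although its reduction modulo $\varpi$ does not. Pa\v{s}k\={u}nas \cite{Pas22} identified the obstacle: one must bound the number of finite dimensional subquotients. Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} settled the case where the Hodge--Tate--Sen weights of $\rho$ do not differ by a nonzero integer, and Hu and Wang \cite{HW2} treated residually generic $\rho$ of global origin. Liu and Wang then obtained the following statement \cite[Theorem 1.1]{LW}, which we reprove here.

\begin{theorem}\label{thm:main}
Let $p\ge5$, and let $\rho\colon G_{\Q_p}\to\GL_2(E)$ be continuous and absolutely irreducible. Assume that one of the following holds:
\begin{enumerate}
\item $\rhobar$ is absolutely irreducible and generic (Definition \ref{def:generic});
\item $\rhobar^{\rm ss}\cong\chi_1\oplus\chi_2$, and $\chi_1\chi_2^{-1}$ is non-trivial on inertia.
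\end{enumerate}
Then the $D^\times$-representation $\Shat^1(\Pi(\rho))$ has infinite dimension and topologically finite length.
\end{theorem}

The proof in \cite{LW} patches completed cohomology to show that $\Shat^1(\Pi(\rho))$ is $\rho$-typic and to control its locally algebraic vectors. It then computes a multiplicity exactly, and compares it with a lower bound from \cite{HW2}. More recently Ding \cite{Ding} proved that admissible Banach space representations of $D^\times$ with an infinitesimal character have finite length. His theorem also covers locally analytic vectors and extensions of $\Q_p$, and with \cite[Theorem 1.1]{DPS} it gives the finite length assertion above for every $\rhobar$. His argument, including its shorter form over $\Q_p$ \cite[Appendix A]{Ding}, works with distribution algebras of varying radius. It compares an upper bound for the dimension of a subquotient, in terms of its conductor, with lower bounds coming from the orbit method and Galois conjugation.

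Our argument needs no patching construction, multiplicities, infinitesimal characters, distribution algebras or conductor estimates. Let $H$ be the group of elements of $1+\varpi_D\cO_D$ of reduced norm one, and let $H_2=H\cap(1+p\cO_D)$. An element $g\in H\setminus H_2$ topologically generates a subgroup $T_g\cong\Z_p$ of a ramified torus, and $R_g:=\cO[\![T_g]\!][1/p]$ is a principal ideal domain. We prove the following criterion by elementary means.

\begin{theorem}\label{thm:criterion}
Let $\Sigma$ be a unitary $E$-Banach space representation of $H$. If its continuous dual is finitely generated over $R_g$ for every $g\in H\setminus H_2$, then $\Sigma$ has topologically finite length.
\end{theorem}

Here is the idea. An average of character values shows that every irreducible smooth representation of $H$ has a nonzero vector fixed by some $T_g$. There are only finitely many $T_g$ up to conjugacy. Hence every irreducible finite dimensional representation of $H$ is detected by one of a fixed finite list of eigenvalues of finitely many elements $g$. The multiplicity of such an eigenvalue is at most the number of generators over $R_g$, and over a principal ideal domain this number cannot grow on passing to a subquotient.

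By Nakayama's lemma, the hypothesis of Theorem \ref{thm:criterion} can be checked modulo $\varpi$. For this, and for infinite dimensionality, we rely on published results of Scholze, Ludwig and Hu--Wang about $\cS^i$ in characteristic $p$ (Theorems \ref{thm:S02} and \ref{thm:HW}). These are also inputs to \cite{LW}, and their proofs use global methods. No result of \cite{LW}, \cite{HW2}, \cite{DPS} or \cite{Ding} enters our proof.

Finite generation over a ramified torus is not our idea. It appears in \cite[\S3]{Ding} and in work of Zhao \cite[Theorem 1.1]{Zhao}, both of which build on Sorgdrager \cite{Sor}, and Lemma \ref{lem:torus} is an easy instance of their argument. Ding also counts infinite dimensional constituents by a rank. Lemma \ref{lem:fixed}, which we prove directly, could be read off from the Kirillov character formula (cf.\ \cite{Howe}). Our contribution is to use all the ramified tori together to count the finite dimensional constituents.

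Sections \ref{sec:LLC} and \ref{sec:Scholze} state the results that we quote. Theorem \ref{thm:criterion} is proved in \S\ref{sec:local}, and Theorem \ref{thm:main} in \S\ref{sec:main}.

\subsection{Notation}
Let $\cO_D$ be the maximal order of $D$. We write $\cO_D=\Z_{p^2}\oplus\varpi_D\Z_{p^2}$, where $\varpi_D^2=p$ and conjugation by $\varpi_D$ is the Frobenius of $\Z_{p^2}$. The reduced norm and trace are $\Nrd$ and $\Trd$. For $i\ge1$ put
\[
U^i_D=1+\varpi_D^i\cO_D,\qquad H_i=U_D^i\cap\ker\Nrd,\qquad H=H_1.
\]
Squaring is bijective on $Z_D^1:=1+p\Z_p$, so $U_D^1=H\times Z_D^1$. We identify $H$ with $U^1_D/Z^1_D$.

The conclusions of Theorems \ref{thm:main} and \ref{thm:criterion} may be checked after enlarging $E$, and we assume $\Q_{p^2}\subset E$. Thus $E$ splits $D$ and $\F_{p^2}\subset\F$. We write $\omega$ for the mod $p$ cyclotomic character, $B\subset G$ for the upper triangular subgroup, $(-)^\vee$ for the Pontryagin dual and $(-)'$ for the continuous dual of a Banach space.

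\section{The $p$-adic local Langlands correspondence and its reduction}\label{sec:LLC}

The correspondence $\rho\mapsto\Pi(\rho)$ of \cite{Col,Pas13,CDP} and its mod $p$ version $\rbar\mapsto\pi(\rbar)$ are normalized as in \cite[\S2]{LW}. The conventions of \cite{HW1} differ by a twist, which does not affect the conditions below.

\begin{definition}\label{def:generic}
An absolutely irreducible $\rbar\colon G_{\Q_p}\to\GL_2(\F)$ is \emph{generic} if it is a twist of $\Ind_{G_{\Q_{p^2}}}^{G_{\Q_p}}\omega_2^{k+1}$ with $2\le k\le p-3$, where $\omega_2$ is the fundamental character of level two. We call $\rbar\colon G_{\Q_p}\to\GL_2(\F)$ \emph{allowed} if it is either absolutely irreducible and generic, or a nonsplit extension of two characters $\chi_1,\chi_2$ whose ratio is non-trivial on inertia.
\end{definition}

Being allowed is hypothesis (H1) of \cite{HW1}. For a smooth $\F$-representation $\pi$ of $G$ of finite length, let $\JH(\pi)$ be the set of isomorphism classes of its infinite dimensional Jordan--H\"older factors. If $\rbar$ is allowed, then $\pi(\rbar)$ is admissible of finite length, and its Jordan--H\"older factors are absolutely irreducible. In the irreducible case $\pi(\rbar)$ is a supersingular representation with parameter $2\le k\le p-3$; such a supersingular representation is also called generic. In the reducible case
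\[
\JH(\pi(\rbar))=\JH(\Ind_B^G\chi_1\omega\otimes\chi_2)\cup\JH(\Ind_B^G\chi_2\omega\otimes\chi_1).
\]
We need only the following part of the compatibility between the two correspondences; see \cite[\S1]{CDP} and \cite[Proposition III.55, Remarque III.56]{CD}.

\begin{theorem}\label{thm:reduction}
Let $\rho\colon G_{\Q_p}\to\GL_2(E)$ be continuous and absolutely irreducible, and let $\rbar$ be allowed with $\rbar^{\rm ss}\cong\rhobar^{\rm ss}$. Let $\Theta$ be an open bounded $G$-stable lattice in $\Pi(\rho)$. Then $\Theta/\varpi$ has finite length, its finite dimensional Jordan--H\"older factors are characters, and $\JH(\Theta/\varpi)=\JH(\pi(\rbar))$.
\end{theorem}

\section{Scholze's functor}\label{sec:Scholze}

\subsection{Results modulo $p$}
The groups $\cS^i(\pi)=H^i_{\et}(\bP^1_{\C_p},\cF_\pi)$ of \cite{Scholze} form a cohomological $\delta$-functor.

\begin{theorem}\label{thm:S02}
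Let $\pi$ be an absolutely irreducible admissible smooth $\F$-representation of $G$.
\begin{enumerate}
\item If $\pi$ is a character, then every $\cS^i(\pi)$ is finite dimensional.
\item If $\pi$ is a principal series, a twist of the Steinberg representation, or generic supersingular, then $\cS^0(\pi)=\cS^2(\pi)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $\cF_\pi$ is a local system of rank one on $\bP^1_{\C_p}$, hence constant. In (2), the assertion on $\cS^0$ follows from \cite[Proposition 4.7]{Scholze}. For $\cS^2$, see \cite[Theorem 4.6, Corollary 4.7]{Ludwig} and, in the supersingular case, \cite[Theorem 1.2]{HW1}.
\end{proof}

Let $\fm$ be the maximal ideal of $\Lambda=\F[\![U^1_D/Z^1_D]\!]=\F[\![H]\!]$, and let $\gr$ refer to $\fm$-adic filtrations. We recall some facts from \cite[\S\S2.2--2.3]{HW1}. If $g\in U_D^2$, then $g-1\in\fm^2$. The ring $\gr\Lambda$ is noetherian and is generated by the classes $y,z\in\fm/\fm^2$ of the group ring elements
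\begin{equation}\label{eq:yz}
\sum_{\lambda\in\F_{p^2}^\times}\lambda^{-1}(u_\lambda-1),\qquad
\sum_{\lambda\in\F_{p^2}^\times}\lambda^{-p}(u_\lambda-1),
\end{equation}
where $u_\lambda=1+\varpi_D[\lambda]\in U^1_D$ and $[\lambda]$ is the Teichm\"uller lift. For the two-sided ideal $J=(yz,zy)$ one has $(\gr\Lambda)/J=\F[y,z]/(yz)$. Let $\cC$ be the category of admissible smooth $\F$-representations $\tau$ of $D^\times$ with a central character such that a power of $J$ kills $\gr(\tau^\vee)$.

\begin{theorem}[Hu--Wang, Scholze]\label{thm:HW}
Let $\rbar$ be allowed. There exist an infinite dimensional $\tau\in\cC$, an integer $d\ge1$ and a $D^\times$-equivariant injection
\[
\cS^1(\pi(\rbar))^{\oplus d}\hookrightarrow\tau^{\oplus2}
\]
with finite dimensional cokernel.
\end{theorem}

\begin{proof}
Take for $\tau$ the representation $\pi^B$ of \cite{HW1}, which a globalization of $\rbar$ cuts out in the mod $p$ cohomology of Shimura curves. It lies in $\cC$ by \cite[Theorem 6.14]{HW1}, and it is infinite dimensional by \cite[Theorem 7.8]{Scholze} (or \cite[Theorem 1.1]{HW1}). The injection is given by \cite[Proposition 7.6, Theorem 7.7]{HW1}, after forgetting the Galois action.
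\end{proof}

\subsection{Banach space representations}
We follow \cite[\S3]{Pas22}. Let $\Pi$ be an admissible unitary Banach space representation of $G$ with a central character, and let $\Theta\subset\Pi$ be an open bounded $G$-stable lattice. The groups $N_i=\cS^i(\Pi/\Theta)^\vee$ are compact $\cO[\![H]\!]$-modules, and
\[
\Shat^i(\Pi)=\Hom_{\cO}^{\rm cont}(N_i,\cO)\otimes_{\cO}E.
\]
This is an admissible unitary representation of $D^\times$, with continuous dual $N_i[1/p]$. Multiplication by $\varpi$ on $\Pi/\Theta$ is surjective, and its kernel is isomorphic to $\Theta/\varpi$. The dual of the associated long exact sequence gives exact sequences
\begin{equation}\label{eq:bockstein}
0\to N_i/\varpi\to\cS^i(\Theta/\varpi)^\vee\to N_{i-1}[\varpi]\to0\qquad(i\ge0,\ N_{-1}=0).
\end{equation}

\section{Local arguments}\label{sec:local}

Put $L_i=\varpi_D^i\cO_D\cap\ker\Trd$ for $i\ge1$, so that $pL_i=L_{i+2}$ and $[L_1:L_2]=p^2$. Since $v_p(\varpi_D)=\frac12>\frac1{p-1}$, the exponential is an isometry from $\varpi_D\cO_D$ onto $U^1_D$. It satisfies $\Nrd\circ\exp=\exp\circ\Trd$. It therefore maps $L_i$ onto $H_i$, and cosets of $L_i$ in $L_1$ onto cosets of $H_i$ in $H$. In particular $\exp\colon L_1\to H$ preserves Haar measure. If $g=\exp x\in H\setminus H_2$, then $T_g=\exp(\Z_px)\cong\Z_p$.

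\subsection{Ramified tori and the category $\cC$}
Let $\cT$ be the class of smooth $\F$-representations $\tau$ of $H$ such that $\tau^\vee$ is finitely generated over $\F[\![T_g]\!]$ for every $g\in H\setminus H_2$. It contains the finite dimensional representations. It is closed under subquotients and extensions, because $\F[\![T_g]\!]$ is noetherian.

\begin{lemma}\label{lem:torus}
Every $\tau\in\cC$ belongs to $\cT$.
\end{lemma}

\begin{proof}
The map $g\mapsto g-1$ induces an additive map $c\colon\F_{p^2}\cong U^1_D/U^2_D\to\fm/\fm^2$. Like every additive map from $\F_{p^2}$ to an $\F$-vector space, it has the form $c(\lambda)=\lambda a+\lambda^pb$. Substituting in \eqref{eq:yz} gives $y=-a$ and $z=-b$. So for $g\in H\setminus H_2$ the class of $g-1$ is
\[
w=-\lambda y-\lambda^pz\quad\text{for some }\lambda\neq0.
\]
The ring $\F[y,z]/(yz,w)$ is finite dimensional, so the graded ring $(\gr\Lambda)/J$ is finite over $\F[w]$. The powers of $J$ define a finite filtration of $\gr(\tau^\vee)$ whose quotients are finitely generated over $(\gr\Lambda)/J$. Thus $\gr(\tau^\vee)$ is finitely generated over $\F[w]$. By successive approximation, lifts of finitely many homogeneous generators generate $\tau^\vee$ over $\F[\![g-1]\!]=\F[\![T_g]\!]$.
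\end{proof}

\subsection{Finite dimensional representations}

\begin{lemma}\label{lem:fixed}
Let $\sigma\ne0$ be a finite dimensional smooth $E$-representation of $H$. Then $\sigma^{T_g}\ne0$ for some $g\in H\setminus H_2$.
\end{lemma}

\begin{proof}
The character $\theta$ of $\sigma$ is locally constant with values in a cyclotomic field, which we embed in $\C$. All means below are taken for Haar measure. The mean of $\theta\circ\exp$ over $L_i$ is $d_i:=\dim\sigma^{H_i}$. If $t\in\Z_p$ has valuation $j$, multiplication by $t$ maps $L_1\setminus L_2$ onto $L_{2j+1}\setminus L_{2j+2}$. Hence the mean of $\theta(\exp tx)$ over $x\in L_1\setminus L_2$ is
\[
\frac{p^2d_{2j+1}-d_{2j+2}}{p^2-1}.
\]
For fixed $g=\exp x$, the mean of $\theta(\exp tx)$ over $t\in\Z_p$ is $\dim\sigma^{T_g}$. Exchanging the two means, we find that the mean of $\dim\sigma^{T_g}$ over $g\in H\setminus H_2$ is
\[
\sum_{j\ge0}\frac{p-1}{p^{j+1}}\cdot\frac{p^2d_{2j+1}-d_{2j+2}}{p^2-1}
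=\frac1{p(p+1)}\Big(p^2d_1+\sum_{j\ge0}\frac{p\,d_{2j+3}-d_{2j+2}}{p^j}\Big).
\]
The sequence $(d_i)$ is nondecreasing and eventually equal to $\dim\sigma>0$. So the right-hand side is positive.
\end{proof}

The groups $T_g$, for $g\in H\setminus H_2$, fall into finitely many $H$-conjugacy classes. Indeed, if $x\in L_1\setminus L_2$, then $x^2=-\Nrd(x)\in p\Z_p^\times$. After scaling $x$ by $\Z_p^\times$ we have $x^2\in\{p,pu\}$, with $u\in\Z_p^\times$ a fixed nonsquare. By the Skolem--Noether theorem, such elements $x$ form two conjugacy classes under $D^\times$. Finally, $\Q_p^\times H=\Q_p^\times U^1_D$ has finite index in $D^\times$.

Fix representatives $T_{g_1},\dots,T_{g_s}$ of these classes, and put
\[
P_i=(g_i-1)\big(g_i^2-\Trd(g_i)g_i+1\big)\in\cO[T_{g_i}].
\]
This expression is formed in the group ring, with $\Trd(g_i)\in\Z_p$ as a scalar.

\begin{proposition}\label{prop:length}
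Every finite dimensional continuous $E$-representation $V$ of $H$ satisfies
\[
\length_H(V)\le\sum_{i=1}^s\dim_EV/P_iV.
\]
\end{proposition}

\begin{proof}
We first recall the standard decomposition of $V$ (cf.\ \cite[Proposition 6.13]{Pas22}). A splitting of $D$ over $E$ gives representations $W_b=\Sym^bE^2$ of $H$, and identifies $\fh=\mathrm{Lie}(H)\otimes_{\Q_p}E$ with $\mathfrak{sl}_2(E)$. Continuous homomorphisms of $p$-adic Lie groups are analytic, so $\fh$ acts on $V$. By complete reducibility for $\mathfrak{sl}_2$, evaluation is an $H$-equivariant isomorphism
\[
\bigoplus_{b\ge0}W_b\otimes\Hom_{\fh}(W_b,V)\xrightarrow{\ \sim\ }V.
\]
The action of $H$ on $\Hom_{\fh}(W_b,V)$ has zero derivative, so it factors through a finite quotient and is semisimple. Thus $V$ is a direct sum of representations $W_b\otimes\sigma$ with $\sigma$ smooth and irreducible. These are irreducible, since $W_b$ is absolutely irreducible under $\fh$.

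Both sides of the inequality are additive in direct sums. It therefore suffices to show that some $P_i$ is not invertible on $W_b\otimes\sigma$. By Lemma \ref{lem:fixed} and conjugation, some $g_i$ has the eigenvalue $1$ on $\sigma$. Let $\alpha^{\pm1}\in\overline{E}$ be the roots of $X^2-\Trd(g_i)X+1$. The eigenvalues of $g_i$ on $W_b$ are $\alpha^b,\alpha^{b-2},\dots,\alpha^{-b}$. They include $1$ if $b$ is even, and $\alpha$ if $b$ is odd. In either case $P_i$ has the eigenvalue $0$ on $W_b\otimes\sigma$.
\end{proof}

\subsection{A finiteness criterion}
By Weierstrass preparation, $R_i:=R_{g_i}\cong\cO[\![X]\!][1/p]$ is a principal ideal domain whose proper quotients are finite dimensional over $E$. Since $\Trd(g_i)\equiv2\pmod p$, the element $P_i$ is a distinguished cubic polynomial in $X=g_i-1$. Hence $\dim_ER_i/P_iR_i=3$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Choose $m$ such that $\Sigma'$ is generated by $m$ elements over each of $R_1,\dots,R_s$. Let $\Sigma_0\subsetneq\dots\subsetneq\Sigma_n$ be closed $H$-stable subspaces of $\Sigma$. It suffices to bound $n$.

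For $a<b$ put $V_{a,b}=(\Sigma_b/\Sigma_a)'$. By the Hahn--Banach theorem this is a subquotient of the $\cO[\![H]\!][1/p]$-module $\Sigma'$ (see \cite{ST} for the module structure). As $R_i$ is a principal ideal domain, $V_{a,b}$ is again generated by $m$ elements over each $R_i$.

If $\Sigma_{a+1}/\Sigma_a$ is infinite dimensional, then $V_{a,a+1}$ has positive rank over $R_1$. Rank is additive, so this happens for at most $m$ steps of the chain.

The remaining steps form at most $m+1$ runs of consecutive finite dimensional steps. If a run goes from $\Sigma_a$ to $\Sigma_b$, then $V_{a,b}$ is a finite dimensional continuous representation of $H$, and Proposition \ref{prop:length} gives
\[
b-a\le\length_H(V_{a,b})\le\sum_{i=1}^s\dim_EV_{a,b}/P_iV_{a,b}\le3sm.
\]
Therefore $n\le m+3sm(m+1)$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{lemma}\label{lem:modp}
Let $\rbar$ be allowed. Let $\pi$ be a smooth $\F$-representation of $G$ of finite length, each of whose Jordan--H\"older factors is a character or lies in $\JH(\pi(\rbar))$. Then $\cS^0(\pi)$ and $\cS^2(\pi)$ are finite dimensional, and $\cS^1(\pi)\in\cT$. If $\JH(\pi)=\JH(\pi(\rbar))$, then $\cS^1(\pi)$ is infinite dimensional.
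\end{lemma}

\begin{proof}
The assertion on $\cS^0$ and $\cS^2$ follows from Theorem \ref{thm:S02} by induction on the length. So on such representations $\cS^1$ is exact up to finite dimensional spaces. It also takes characters to finite dimensional spaces. Hence $\cS^1(\pi)$ lies in $\cT$ (resp.\ is finite dimensional) if and only if the same holds for $\cS^1(\kappa)$ for every $\kappa\in\JH(\pi)$.

By Theorem \ref{thm:HW} and Lemma \ref{lem:torus}, $\cS^1(\pi(\rbar))$ lies in $\cT$ and is infinite dimensional. Apply the preceding equivalence first to $\pi(\rbar)$ and then to $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1) put $\rbar=\rhobar$. In case (2) let $\rbar$ be a nonsplit extension of $\chi_2$ by $\chi_1$; one exists by the local Euler characteristic formula. In both cases $\rbar$ is allowed. Let $\Theta\subset\Pi(\rho)$ be an open bounded $G$-stable lattice, and let $N_i$ be as in \eqref{eq:bockstein}. By Theorem \ref{thm:reduction}, all the conclusions of Lemma \ref{lem:modp} hold for $\pi=\Theta/\varpi$.

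Let $g\in H\setminus H_2$. By \eqref{eq:bockstein}, $N_1/\varpi$ embeds in $\cS^1(\pi)^\vee$, so it is finitely generated over $\F[\![T_g]\!]$. By the topological Nakayama lemma, $N_1$ is finitely generated over $\cO[\![T_g]\!]$. Since $\Shat^1(\Pi(\rho))'=N_1[1/p]$, Theorem \ref{thm:criterion} shows that $\Shat^1(\Pi(\rho))$ has finite length under $H$, and hence under $D^\times$.

It remains to show that $N_1[1/p]$ is infinite dimensional. We use \eqref{eq:bockstein} in degrees $0$, $1$ and $2$. In degree $0$ it shows that $N_0/\varpi$ is finite. So $N_0$ is finitely generated over $\cO$, and $N_0[\varpi]$ is finite. In degree $1$ it then shows that $N_1/\varpi$ is infinite, because $\cS^1(\pi)$ is. In degree $2$ it shows that $N_1[\varpi]$ is finite.

Since $N_1$ is noetherian over $\cO[\![T_g]\!]$, its $\cO$-torsion submodule is killed by a power of $\varpi$, and is therefore finite. Thus the torsion-free quotient of $N_1$ has infinite reduction modulo $\varpi$. Lifts of an infinite $\F$-linearly independent family in this reduction are $E$-linearly independent in $N_1[1/p]$.
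\end{proof}

\begin{remark}
The proof of finite length uses only that $\Theta/\varpi$ satisfies the hypothesis of Lemma \ref{lem:modp}. It therefore applies also to the unitary principal series of \cite[Theorem 1.2]{LW}.
\end{remark}

\begin{remark}
Gelfand--Kirillov dimension one does not by itself force finite length under a compact $p$-adic Lie group. For example, if $\Pi(\rho)$ has nonzero locally algebraic vectors, then it has infinite length under $\GL_2(\Z_p)$. The argument above uses twice that $D$ is a division algebra: both coefficients of $w$ in Lemma \ref{lem:torus} are nonzero for \emph{every} $g\in H\setminus H_2$, and the groups $T_g$ form finitely many conjugacy classes.
\end{remark}

\end{document}
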